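\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\widetilde{M}}
\numberwithin{equation}{section}

\begin{document}

\title{$BV_p$ continuity for superposition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A45, 47H30, 28A05, 42B25}
\keywords{Superposition operators; continuity; bounded $p$-variation; porosity; maximal operators}

\begin{abstract}
We prove that, for $1<p<\infty$ and $\varphi$ locally Lipschitz, the map $f\mapsto\varphi\circ f$ is continuous on Wiener's space $BV_p$ if and only if $\varphi$ is strictly differentiable outside a countable union of uniformly porous sets. In particular, Morse's automatic continuity theorem fails for every $p>1$. We also decide the automatic continuity problem for all Young and Waterman spaces, and show that the uncentered Hardy--Littlewood maximal operator is discontinuous on $BV_p$.
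\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
A function $\varphi:\R\to\R$ generates the superposition operator
$$T_\varphi f:=\varphi\circ f.$$
Given a function space, one asks first when $T_\varphi$ maps the space into itself, and then when it does so continuously. If the second property always follows from the first, one speaks of \emph{automatic continuity}. Marcus and Mizel \cite{MM} proved automatic continuity in first order Sobolev spaces. It fails in H\"older spaces, where continuity requires $\varphi\in C^1$ (see \cite{Dr}).

The operator $T_\varphi$ preserves the space $BV$ of functions of bounded variation exactly when $\varphi$ is locally Lipschitz \cite{Jo}. By a theorem of Morse \cite{Mo}, it is then continuous. Ma\'ckowiak \cite{Ma} gave a new proof and treated nonautonomous operators.

\subsection{Generalized variation}
By a \emph{family} we mean a finite sequence $(J_n)$ of non-overlapping compact subintervals of $[0,1]$. For $J=[s,t]$ we write $\Delta f(J):=f(t)-f(s)$. The classical extensions of $BV$ are defined by the following seminorms, where the suprema run over all families. In each case the norm is $\|f\|_\infty+[f]$.
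\begin{itemize}[leftmargin=2em]
\item Wiener's space $BV_p$, $1<p<\infty$: here $[f]_p^p:=\sup\sum_n|\Delta f(J_n)|^p$.
\item Young's space $BV_\Phi$, where $\Phi$ is convex on $[0,\infty)$ and $\Phi(0)=0<\Phi(t)$ for $t>0$: here
$$[f]_\Phi:=\inf\Big\{\lambda>0;\ \sup\sum_n\Phi(|\Delta f(J_n)|/\lambda)\le1\Big\}.$$
\item Waterman's space $\Lambda BV$, where $\Lambda=(\lambda_n)$ is positive and nondecreasing with $\sum 1/\lambda_n=\infty$: here $[f]_\Lambda:=\sup\sum_n|\Delta f(J_n)|/\lambda_n$.
\end{itemize}
The space $BV$ embeds continuously in all of them. We assume throughout that $\Phi(t)/t\to0$ as $t\to0$ and that $\lambda_n\to\infty$, since otherwise we recover $BV$ with an equivalent norm.

If $\varphi$ is locally Lipschitz, then $T_\varphi$ clearly preserves each of these spaces. For the converse, which holds in particular in $BV_p$, see \cite{CO} and \cite[Chapter 5]{ABM}. From now on $\varphi$ is always locally Lipschitz.

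\subsection{Continuity in generalized variation}
The monograph \cite{ABM} studies the continuity of superposition operators on these spaces, which leads to the following problem.

\begin{question}\label{q}
Does Morse's theorem extend to the spaces of Wiener, Young and Waterman? If not, which $\varphi$ generate continuous operators on $BV_p$?
\end{question}

Continuity is known for $\varphi\in C^1$; see \cite{BGK} for $BV_p$ and \cite{Gu} for $\Lambda BV$. To our knowledge, both parts of Question \ref{q} have remained open.

To state the answer, let $\varphi[Y]$ be the difference quotient of $\varphi$ over a nondegenerate compact interval $Y$, and put
$$\omega(y):=\inf_{r>0}\ \sup\big\{|\varphi[Y]-\varphi[Y']|;\ Y,Y'\subset(y-r,y+r)\big\}.$$
Then $D(\varphi):=\{\omega>0\}$ is the set where $\varphi$ is not strictly differentiable. We call $K\subset\R$ \emph{porous} if there is $\kappa\in(0,1)$ such that every nondegenerate compact interval $Y$ contains a compact interval of length $\kappa|Y|$ disjoint from $K$. A countable union of porous sets is \emph{$\sigma$-porous}. This is the uniform notion of porosity; see \cite{Za} for other variants.

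\begin{theorem}\label{main}
Let $1<p<\infty$. The map $T_\varphi:BV_p\to BV_p$ is continuous if and only if $D(\varphi)$ is $\sigma$-porous.
\end{theorem}

The condition does not depend on $p$. It holds for $\varphi(y)=|y|$ and for all differences of convex functions, because then $D(\varphi)$ is countable. It fails whenever $D(\varphi)$ has positive measure.

For Waterman spaces the answer involves the Shao--Sablin index
$$S_\Lambda:=\limsup_{n\to\infty}\frac{W(2n)}{W(n)}\in[1,2],\qquad W(n):=\sum_{i\le n}\frac1{\lambda_i}.$$

\begin{theorem}\label{second}
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $D(\varphi)$ contains an interval, then $T_\varphi$ is discontinuous on every $BV_\Phi$, and on every $\Lambda BV$ with $S_\Lambda=2$.
\item If $S_\Lambda<2$, then every $T_\varphi$ is continuous on $\Lambda BV$.
\end{enumerate}
\end{theorem}

Part (i) applies to a primitive of $\chi_A$ whenever $A$ and its complement both meet every interval in positive measure. Table \ref{table} collects the answers to the first part of Question \ref{q}.

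\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\centering
\caption{Is $T_\varphi$ continuous for every locally Lipschitz $\varphi$?}\label{table}
\begin{tabular}{|c|c|c|c|c|}
\hline
$BV$ & $BV_p$, $p>1$ & $BV_\Phi$ & $\Lambda BV$, $S_\Lambda=2$ & $\Lambda BV$, $S_\Lambda<2$\\
\hline
YES: \cite{Mo} & NO: Theorem \ref{main} & NO: Theorem \ref{second} & NO: Theorem \ref{second} & YES: Theorem \ref{second}\\
\hline
\end{tabular}
\end{table}

One step in the positive half of Theorem \ref{main} follows the form of an argument of Gonz\'alez-Riquelme and Kosz \cite{GK}, who proved that the uncentered maximal operator
$$\M f(x):=\sup_{I\ni x}\frac1{|I|}\int_I|f|$$
is continuous on $BV(\R)$. They fix a partition that almost attains the variation of the input. Each unwanted oscillation of the output is then traded for an oscillation of the input that can be added to this partition, so the unwanted oscillations have small sum.

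For $p>1$, adding points to a partition may decrease its sum, and the argument does not apply as it stands. We therefore optimize only over intervals on which $f$ avoids the bad values of $\varphi$. Porosity is what allows the trade to be made (Proposition \ref{key}). The construction proving that porosity is necessary also shows that the theorem of \cite{GK} is special to $p=1$.

\begin{theorem}\label{third}
For $1<p<\infty$ there are $F,G_k\in BV_p(\R)$ such that $\|G_k\|_\infty+[G_k]_p\to0$ and
$$\liminf_{k\to\infty}\big[\M(F+G_k)-\M F\big]_p>0.$$
\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
The function $\omega$ is upper semicontinuous, so the sets $K_\varepsilon:=\{\omega\ge\varepsilon\}$ are closed. Also $D(\varphi)=\bigcup_nK_{1/n}$. Subsets and closures of porous sets are porous.

We begin by splitting the increments of $T_\varphi(f+g)-T_\varphi f$.

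\begin{lemma}\label{split}
Let $|f|\le R$ and $|g|\le1$, and let $L$ be a Lipschitz constant for $\varphi$ on $[-R-1,R+1]$. Put $u=T_\varphi(f+g)-T_\varphi f$. For $J=[s,t]$ let $Y_J$ be the interval with endpoints $f(s),f(t)$, and set
$$b(J):=|\Delta f(J)|\,\big|\varphi[Y_J+g(s)]-\varphi[Y_J]\big|,$$
with $b(J):=0$ if $\Delta f(J)=0$. Then
$$|\Delta u(J)|\le L|\Delta g(J)|+b(J)\qquad\text{and}\qquad b(J)\le2L\min\{\|g\|_\infty,|\Delta f(J)|\}.$$
\end{lemma}

\begin{proof}
Subtracting $\varphi(f(t)+g(t))-\varphi(f(t)+g(s))$ from $\Delta u(J)$ leaves
$$\varphi(f(t)+g(s))-\varphi(f(s)+g(s))-\varphi(f(t))+\varphi(f(s)),$$
whose modulus is $b(J)$. The two ways of pairing these four terms give the two bounds for $b(J)$.
\end{proof}

The next proposition says that small oscillations of $f$ near a $\sigma$-porous set of values are negligible.

\begin{proposition}\label{key}
Let $f\in BV_p$, let $K$ be compact and $\sigma$-porous, and let $\gamma>0$. There is $\eta>0$ such that $\sum_J|\Delta f(J)|^p\le\gamma$ for every family of intervals $J=[s,t]$ satisfying
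\begin{equation}\label{near}
|\Delta f(J)|\le\eta\qquad\text{and}\qquad\dist(f(s),K)\le\eta.
\end{equation}
\end{proposition}

\begin{proof}
We first reduce to continuous $f$ by a standard factorization (cf.\ \cite{CG}). Let $v(t)$ be the $p$-th power of the seminorm of $f$ restricted to $[0,t]$. Then $|f(t)-f(s)|^p\le v(t)-v(s)$ for $s<t$. Hence
$$\tilde f(x):=\inf_t\big\{f(t)+|x-v(t)|^{1/p}\big\}$$
is $\frac1p$-H\"older on $[0,v(1)]$, has finite $p$-variation, and satisfies $\tilde f\circ v=f$. The map $v$ sends a family to a family with the same endpoint values, after discarding degenerate intervals. So we may assume that $f$ is continuous.

Suppose now that $K$ is porous with constant $\kappa$. Call a family \emph{free} if $f(J)\cap K=\emptyset$ for each of its members. Let $E\le[f]_p^p$ be the supremum of $\sum|\Delta f(J)|^p$ over free families. Fix a free family $\mathcal P$, possibly empty, with
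$$\sum_{J\in\mathcal P}|\Delta f(J)|^p>E-\kappa^p\gamma.$$
The set $\bigcup_{J\in\mathcal P}f(J)$ is compact, so its distance to $K$ exceeds $2\eta$ for some $\eta>0$.

Take a family satisfying \eqref{near}, and discard the members with $\Delta f(J)=0$. Each $Y_J$ lies within distance $2\eta$ of $K$, and contains a compact interval $H_J$ of length $\kappa|Y_J|$ disjoint from $K$. By continuity there is a compact interval $J'\subset J$ with $f(J')=H_J$ and $|\Delta f(J')|=|H_J|$. The intervals $J'$ do not overlap one another. They are also disjoint from the members of $\mathcal P$, because the images under $f$ are disjoint. Adding them to $\mathcal P$ therefore gives a free family, and so
$$\kappa^p\sum_J|\Delta f(J)|^p=\sum_J|\Delta f(J')|^p\le E-\sum_{J\in\mathcal P}|\Delta f(J)|^p<\kappa^p\gamma.$$

In general, write $K=\bigcup_{n\ge1}K^n$ with each $K^n$ compact and porous. Let $\eta_n$ correspond to $K^n$ and $2^{-n}\gamma$. The open sets $\{\dist(\cdot,K^n)<\eta_n\}$, $n\le N$, cover $K$ for some $N$. Choose $\eta\le\min_{n\le N}\eta_n$ so small that they cover the closed $\eta$-neighborhood of $K$. A family satisfying \eqref{near} then splits into $N$ families, the $n$-th of which contributes at most $2^{-n}\gamma$.
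\end{proof}

We turn to the tools for the converse. Near a point of $K_\varepsilon$, the slope of $\varphi$ over any short interval can be changed by a small translation.

\begin{lemma}\label{shift}
Let $y\in K_\varepsilon$ and $r>0$. There is $h_*(y,r)>0$ with the following property. For each compact interval $Y\subset(y-r,y+r)$ with $0<|Y|\le h_*(y,r)$ there is $\tau$ such that
$$|\tau|<2r\qquad\text{and}\qquad|\varphi[Y+\tau]-\varphi[Y]|\ge\varepsilon/4.$$
\end{lemma}

\begin{proof}
Choose $Y_1,Y_2\subset(y-r,y+r)$ with $\varphi[Y_1]-\varphi[Y_2]>3\varepsilon/4$. Tile $Y_i$ by consecutive intervals of length $h$, leaving a remainder shorter than $h$. As $h\to0$, the mean of the slopes over the tiles tends to $\varphi[Y_i]$. So for all small $h$ there are two tiles whose slopes differ by more than $\varepsilon/2$. If $|Y|=h$, one of these slopes differs from $\varphi[Y]$ by at least $\varepsilon/4$.
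\end{proof}

Call a compact interval \emph{$m$-full} for a set $K$ if each of its $m$ equal parts has a point of $K$ in its interior.

\begin{lemma}\label{kernel}
A set which is not $\sigma$-porous has a nonempty subset $K$ with the following property. For every $m\ge1$, every open interval meeting $K$ contains an interval which is $m$-full for $K$.
\end{lemma}

\begin{proof}
Let $A$ be the given set. Let $G$ be the union of the open intervals $U$ with rational endpoints for which $A\cap U$ is $\sigma$-porous. Then $A\cap G$ is $\sigma$-porous, so $K:=A\setminus G$ is nonempty.

Let $U$ be an open interval meeting $K$. If $K\cap U$ were porous, then $A\cap U$ would be $\sigma$-porous and $U\subset G$, which is false. Thus, with $\kappa=1/(4m)$, there is a compact interval $Y'$ all of whose compact subintervals of length $\kappa|Y'|$ meet $K\cap U$. Remove a piece of this length from each end of $Y'$. The remaining compact interval lies in $U$, and its $m$ equal parts have length at least $2\kappa|Y'|$. Hence it is $m$-full.
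\end{proof}

All our counterexamples come from one construction by nested zigzags. Put $\beta_k:=2^{-k-3}$. We define continuous piecewise affine functions $f_k$, each with finitely many distinguished intervals, the \emph{legs of generation $k$}, on which $f_k$ is affine and nonconstant. The function $f_0$ is affine, and its only leg is $[0,1]$.

Let $J$ be a leg of generation $k$, with length $\ell$ and \emph{height} $h=|f_k(J)|$. Choose $m\ge2$ and cut $J$ into $m$ equal \emph{blocks}. In each block $B$ proceed as follows.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Choose a nondegenerate compact interval $Y\subset f_k(B)$ and an integer $n\ge1$.
\item Split $B$ into two \emph{connectors} of length $\beta_k|B|$, one at each end, and the \emph{cluster} $C$ between them. Cut $C$ into $2n$ equal parts. These are legs of generation $k+1$.
\item Let $f_{k+1}=f_k$ at the endpoints of $B$. At the $2n+1$ division points of $C$, let $f_{k+1}$ take the values $\min Y,\max Y,\min Y,\dots,\min Y$. Interpolate affinely.
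\end{enumerate}
Outside the legs of generation $k$ we set $f_{k+1}=f_k$.

The lengths and heights of the legs are at least halved at each step, so $f_k$ converges uniformly to a continuous function $f$. This function is affine on every connector. It agrees with $f_k$ at the endpoints of the legs of generation $k$, and it maps each block $B$ of such a leg into $f_k(B)$. Moreover,
\begin{equation}\label{half}
\text{the legs of each generation have total length at least }\prod_{k\ge0}(1-2\beta_k)\ge\frac12.
\end{equation}

\begin{lemma}\label{modulus}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\psi(t)/t$ nonincreasing. Suppose that, for every $k$, every leg of generation $k$ satisfies
\begin{equation}\label{legs}
h\le\psi(\ell)\qquad\text{and}\qquad h/m\le\psi(\beta_k\ell/m).
\end{equation}
Then $|f(t)-f(s)|\le14\,\psi(t-s)$ whenever $s<t$.
\end{lemma}

\begin{proof}
We use that $\psi(x)\ge(x/x')\psi(x')$ for $x\le x'$, and begin with three special cases.

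(a) If $s,t$ lie in one connector, then $|f(t)-f(s)|\le\psi(t-s)$. Indeed, $f$ is affine there and changes by at most $h/m$.

(b) If $s,t$ lie in one leg and $t-s\ge\ell/m$, then
$$|f(t)-f(s)|\le\frac{h(t-s)}{\ell}+\frac{2h}m\le\frac{3h(t-s)}\ell\le3\psi(t-s).$$

(c) If $s,t$ lie in one leg and one of them is an endpoint of it, then again $|f(t)-f(s)|\le3\psi(t-s)$. Indeed, unless (a) or (b) applies, they lie in one block and $t-s\ge\beta_k\ell/m$. In that case $|f(t)-f(s)|\le h/m\le\psi(t-s)$.

In general, let $k$ be the last generation in which $s,t$ lie in a common leg. By (b) we may assume $t-s<\ell/m$. Then $[s,t]$ splits into at most two intervals $[s',t']$, each inside a block. Call the connectors and the new legs of that block its \emph{pieces}.

If $[s',t']$ contains no endpoint of a piece, then it equals $[s,t]$, and by the choice of $k$ it lies in a connector. So (a) applies. Otherwise let $e\le e'$ be the first and last such endpoints in $[s',t']$. The intervals $[s',e]$ and $[e',t']$ are covered by (a) and (c). If $[e,e']$ contains a connector, then $|f(e')-f(e)|\le h/m\le\psi(e'-e)$. If not, it is a point or a union of legs of one cluster, and in the latter case $|f(e')-f(e)|\le|Y|\le\psi(e'-e)$. Thus $|f(t')-f(s')|\le7\psi(t-s)$.
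\end{proof}

We say that the construction is \emph{$\varepsilon$-adapted} if the intervals $Y$ are chosen as follows. In each block $B$ of each leg of generation $k$, we first pick $y\in K_\varepsilon$ and $r>0$ with $(y-r,y+r)\subset f_k(B)$, in such a way that the sum of $r$ over all these blocks is at most $2^{-k}$. We then pick $Y\subset(y-r,y+r)$ with $|Y|\le h_*(y,r)$.

\begin{lemma}\label{perturb}
If the construction is $\varepsilon$-adapted, there are continuous functions $g_k\to0$ in $BV$ such that $u_k:=T_\varphi(f+g_k)-T_\varphi f$ satisfies
$$|\Delta u_k(J)|\ge\frac\varepsilon4\,|\Delta f(J)|\qquad\text{for every leg $J$ of generation $k\ge1$.}$$
\end{lemma}

\begin{proof}
In each block of each leg of generation $k-1$, let $g_k$ equal the shift $\tau$ of Lemma \ref{shift} on the cluster. Let it vanish at the endpoints of the block and be affine on the connectors. Put $g_k=0$ elsewhere. The variation of $g_k$ is $2\sum|\tau|\le2^{3-k}$. On a leg $J$ with range $Y$ we have $|\Delta u_k(J)|=|Y|\,|\varphi[Y+\tau]-\varphi[Y]|$.
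\end{proof}

\subsection{Proof of Theorem \ref{main}}
We can now establish the two implications.

\begin{proof}[Proof of sufficiency]
Suppose that $D(\varphi)$ is $\sigma$-porous. Let $f\in BV_p$, let $g_j\to0$ in $BV_p$, and put $u_j=T_\varphi(f+g_j)-T_\varphi f$. Take $R,L$ as in Lemma \ref{split}. Clearly $\|u_j\|_\infty\to0$.

Fix $\varepsilon>0$. Apply Proposition \ref{key} to $K=K_\varepsilon\cap[-R,R]$ and $\gamma=\varepsilon^p$ to obtain $\eta$. On the compact set
$$Z:=\{y\in[-R,R];\ \dist(y,K)\ge\eta\}$$
we have $\omega<\varepsilon$. Hence there is $0<\rho\le\min\{\eta,1\}$ such that
$$|\varphi[Y]-\varphi[Y']|<\varepsilon\qquad\text{whenever } y\in Z \text{ and } Y,Y'\subset[y-2\rho,y+2\rho].$$

Let $j$ be so large that $\|g_j\|_\infty\le\rho$. Given a family, sort its members $J=[s,t]$ into three classes.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Those with $|\Delta f(J)|>\rho$. There are at most $([f]_p/\rho)^p$ of them, and $b(J)\le2L\|g_j\|_\infty$.
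\item Those with $|\Delta f(J)|\le\rho$ and $f(s)\in Z$. Here $b(J)\le\varepsilon|\Delta f(J)|$.
\item The rest. These satisfy \eqref{near}, so $\sum b(J)^p\le(2L)^p\sum|\Delta f(J)|^p\le(2L\varepsilon)^p$.
\end{enumerate}
By Lemma \ref{split} and Minkowski's inequality,
$$[u_j]_p\le L[g_j]_p+\frac{2L[f]_p}{\rho}\|g_j\|_\infty+\varepsilon[f]_p+2L\varepsilon.$$
Letting $j\to\infty$ and then $\varepsilon\to0$, we get $[u_j]_p\to0$.
\end{proof}

\begin{proof}[Proof of necessity]
If $D(\varphi)$ is not $\sigma$-porous, then some $K_\varepsilon$ is not. Let $K\subset K_\varepsilon$ be given by Lemma \ref{kernel}. Fix integers $m_k\ge2$ with $m_k^{p-1}\ge1/\beta_k$. Let $f_0$ map $[0,1]$ onto an $m_0$-full interval $Y_0$, and put $\psi(t)=|Y_0|\,t^{1/p}$.

We run an $\varepsilon$-adapted construction, with $m=m_k$ in generation $k$, so that every leg of generation $k$ has $m_k$-full range and satisfies
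\begin{equation}\label{tight}
\psi(\ell)/2\le h\le\psi(\ell).
\end{equation}
This holds for $k=0$. Suppose it holds for $k$, and let $B$ be a block with cluster $C$. By fullness we can pick $y\in K$ in the interior of $f_k(B)$, and then $r$ as required. Lemma \ref{kernel}, applied to a small neighborhood of $y$, gives an $m_{k+1}$-full interval $Y\subset(y-r,y+r)$ with
$$|Y|\le\min\{h_*(y,r),\psi(|C|/2)\}.$$
Let $n$ be the largest integer with $\psi(|C|/(2n))\ge|Y|$. Then $|Y|>\psi(|C|/(4n))\ge\frac12\psi(|C|/(2n))$, which is \eqref{tight} for the new legs.

By the choice of $m_k$ we have $\psi(\beta_k\ell/m_k)\ge\psi(\ell)/m_k\ge h/m_k$, so \eqref{legs} holds. Lemma \ref{modulus} shows that $f$ is $\frac1p$-H\"older, and hence $f\in BV_p$. The functions $g_k$ of Lemma \ref{perturb} tend to $0$ in $BV_p$. However, summing over the legs of generation $k$ and using \eqref{tight} and \eqref{half},
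$$[u_k]_p^p\ge\Big(\frac\varepsilon4\Big)^p\sum h^p\ge\Big(\frac{\varepsilon|Y_0|}8\Big)^p\sum\ell\ge\frac12\Big(\frac{\varepsilon|Y_0|}8\Big)^p.$$
Thus $T_\varphi$ is discontinuous at $f$.
\end{proof}

\section{Proof of Theorem \ref{second}}

In part (i), Baire's theorem gives $\varepsilon>0$ and a nondegenerate compact interval $Y_0\subset K_\varepsilon$. We let $f_0$ map $[0,1]$ onto $Y_0$. Every value of every $f_k$ then lies in $K_\varepsilon$, so an adapted construction can be run with arbitrary values of $m$.

\subsection{Young spaces}
Put $\psi=c\,\Phi^{-1}$, with $c$ chosen so that $\psi(1)=|Y_0|$. This function is concave, and $\psi(t)/t\to\infty$ as $t\to0$. For each leg we can therefore choose $m$ so large that the second inequality in \eqref{legs} holds. Choose $Y$ and $n$ as in the proof of necessity above, without the fullness requirement, so that \eqref{tight} holds.

By Lemma \ref{modulus}, $\Phi(|\Delta f(J)|/(14c))\le|J|$ for every interval $J$. Hence $[f]_\Phi\le14c$. On the other hand, Lemma \ref{perturb}, convexity, \eqref{tight} and \eqref{half} give, summing over the legs of generation $k$,
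$$\sum\Phi\Big(\frac{32\,|\Delta u_k(J)|}{\varepsilon c}\Big)\ge\sum\Phi\Big(\frac{8h}c\Big)\ge4\sum\Phi\Big(\frac{2h}c\Big)\ge4\sum\ell\ge2.$$
So $[u_k]_\Phi\ge\varepsilon c/32$, and $T_\varphi$ is discontinuous at $f$. \qed

\subsection{Waterman spaces with $S_\Lambda=2$}
Extend $W$ affinely between integers, with $W(0)=0$. Then $W$ is concave and unbounded, and $W(x)/x\to0$ as $x\to\infty$. We need two observations.

First, if $0\le a_n\le\delta$ and $\sum a_n\le\delta x$, then $\sum a_n/\lambda_n\le\delta W(x)$. Consequently, if the members of a family indexed by a set $\mathcal N$ have total length $\theta$, then
\begin{equation}\label{bathtub}
\sum_{n\in\mathcal N}\frac{\delta\min\{1,x|J_n|\}}{\lambda_n}\le\delta\,W(\theta x).
\end{equation}

Second, for every $\zeta>0$ there are arbitrarily large $x$ with $W(2x)\ge(2-\zeta)W(x)$. For such $x$, concavity gives $W(x)-W(\theta x)\ge(1-\theta)(1-\zeta)W(x)$, and so
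\begin{equation}\label{linear}
W(\theta x)\le(\theta+\zeta)W(x)\qquad(0\le\theta\le1).
\end{equation}

We run an adapted construction in which all legs of generation $k$ have the same length $\ell_k$ and the same height $h_k$. Given generation $k$, choose $m=m_k$ so large that
$$\frac{h_k}{m_k}\,W(x_k')\le2^{-k},\qquad\text{where } x_k':=\frac{m_k}{\beta_k\ell_k}.$$
Pick $y$ and $r$ in all blocks. Next choose $x_{k+1}\ge2/|C|$ satisfying \eqref{linear} with $\zeta=2^{-k-1}$, and so large that $h_{k+1}:=1/W(x_{k+1})$ is smaller than all the numbers $r$ and $h_*(y,r)$. Take $Y=[y,y+h_{k+1}]$ and $n=\lfloor|C|x_{k+1}/2\rfloor$. Then $1\le x_{k+1}\ell_{k+1}\le2$.

With $x_0:=1$, define
$$\psi(t):=\sup_{k\ge0}\ \max\Big\{h_k\min\{1,x_kt\},\ \frac{h_k}{m_k}\min\{1,x_k't\}\Big\}.$$
This function satisfies the hypotheses of Lemma \ref{modulus}. Since $h_k\to0$, the supremum is attained for each $t$. Given a family, assign each $J_n$ to one term that attains $\psi(|J_n|)$. Let $\theta_k$ be the total length assigned to the term $h_k\min\{1,x_kt\}$, so that $\sum\theta_k\le1$. By \eqref{bathtub} and \eqref{linear},
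$$\sum_n\frac{\psi(|J_n|)}{\lambda_n}\le h_0W(1)+\sum_{k\ge1}(\theta_k+2^{-k})+\sum_{k\ge0}2^{-k}\le h_0W(1)+4.$$
Thus $f\in\Lambda BV$.

By \eqref{half}, there are at least $x_k/4$ legs of generation $k\ge1$. Lemma \ref{perturb} and concavity give
$$[u_k]_\Lambda\ge\frac\varepsilon4\,h_kW(x_k/4)\ge\frac\varepsilon{16},$$
so $T_\varphi$ is discontinuous at $f$. \qed

\subsection{Waterman spaces with $S_\Lambda<2$}
Here we use a theorem of Prus-Wi\'sniowski \cite{PW}: if $S_\Lambda<2$, then every $f\in\Lambda BV$ is continuous in $\Lambda$-variation. This means that
$$e_N(f):=\sup\sum_n\frac{|\Delta f(J_n)|}{\lambda_{n+N}}\longrightarrow0\qquad\text{as }N\to\infty,$$
where the supremum runs over all families. In the notation of Lemma \ref{split}, bound $b(J_n)$ by $2L\|g\|_\infty$ for $n\le N$ and by $2L|\Delta f(J_n)|$ for $n>N$. This gives
$$[u]_\Lambda\le L[g]_\Lambda+2L\,W(N)\|g\|_\infty+2L\,e_N(f).$$
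Let $g\to0$ in $\Lambda BV$ and then $N\to\infty$. \qed

\section{Concluding remarks}

\subsection{Examples}
Let $K$ be a nonempty nowhere dense compact set and $\varphi=\dist(\cdot,K)$. Then $D(\varphi)$ consists of $K$ and the midpoints of its bounded gaps. So $T_\varphi$ is continuous on $BV_p$ exactly when $K$ is $\sigma$-porous, as is the case for the middle-thirds Cantor set.

Hausdorff dimension does not decide the matter. Build a Cantor set by replacing each interval of stage $k$ with $k+2$ equally spaced subintervals, including one at each end. No nonempty relatively open part of this set is porous, so by Baire's theorem it is not $\sigma$-porous. If the subintervals are short enough, its Hausdorff dimension is $0$.

For general Young spaces, and for Waterman spaces with $S_\Lambda=2$, we have decided automatic continuity, but we have not characterized the individual $\varphi$ for which $T_\varphi$ is continuous.

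\subsection{Proof of Theorem \ref{third}}
We reparametrize a nested zigzag so that $\M F$ retains the oscillations of every generation, while a small perturbation erases those of one generation.

\smallskip\noindent\emph{The zigzag.}
Take $f_0(t)=t$ and integers $m_k\ge2$ with $m_k^{p-1}\ge1/\beta_k$. All legs of generation $k$ will have the same length $\ell_k$ and the same height $h_k=\ell_k^{1/p}$. Put $d_k:=h_k/(2m_k)$. At step $k$, choose $n=n_{k+1}\ge k+2$ so large that $h_{k+1}\le d_k$, and let $Y$ be the interval of length $h_{k+1}$ starting at the midpoint of $f_k(B)$. By Lemma \ref{modulus} with $\psi(t)=t^{1/p}$, we have $f\in BV_p$. Also $0\le f\le1$.

A cluster $C$ of generation $k$ consists of $2n_k$ legs of generation $k$. Its \emph{floor} is $y(C):=\min Y$, and its \emph{feet} are the $n_k+1$ division points where $f=y(C)$. Two consecutive feet bound a \emph{tent}. Each of the two legs of a tent contains $m_k$ clusters of generation $k+1$, the \emph{children} of $C$. Their floors are $y(C)+(2i-1)d_k$, $1\le i\le m_k$, and we call $i$ the \emph{rank} of the child. From now on we consider only one cluster $C_1$ of generation $1$ and its descendants.

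\smallskip\noindent\emph{The parametrization.}
Put $\sigma_k:=d_k/6$, and choose $\epsilon_k>0$ with $2n_km_k(2n_{k+1}+2)\epsilon_k\le\sigma_{k+1}$. Set $w(C_1)=1$. If $C$ has generation $k$, give a child of rank $i$ the weight $\epsilon_k^i\,w(C)$. Assign the mass $(n_k+1)w(C)$ to the first foot of $C$, and the mass $w(C)$ to each of its other feet.

By induction on the number of generations included, $C$ and its descendants carry mass at most $(2n_k+2)w(C)$. It follows that:
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item the proper descendants of $C$ carry mass at most $\sigma_kw(C)$;
\item the clusters of higher rank than $C$ in the same tent of its parent, together with their descendants, carry mass at most $\sigma_kw(C)$.
\end{enumerate}
Let $\nu$ be the resulting atomic measure and $A$ its total mass. Define
$$F(x):=f\big(\inf\{t;\ \nu([0,t])\ge x\}\big)\quad\text{for }0<x<A,\qquad F:=0\quad\text{elsewhere.}$$
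The reparametrization is monotone, so $F\in BV_p(\R)$. Each foot of $C$ becomes a \emph{plateau}: an interval, of length equal to its mass, on which $F=y(C)$. The plateaus fill $(0,A)$ up to a null set.

\smallskip\noindent\emph{The maximal function of $F$.}
Let $x$ lie in the closure of a plateau of a cluster $C$ of generation $k$, at distance at least $w(C)/2$ from its right end. We claim that
\begin{equation}\label{shield}
\frac1{x'-x}\int_x^{x'}F\le y(C)+d_k\qquad\text{for all }x'>x.
\end{equation}
We argue by induction on the generation and, within a generation, on the rank. If $C=C_1$, put $x''=A$. Otherwise let $x''$ be the left end of the first plateau to the right of $x$ on which $F<y(C)$. That plateau belongs to a sibling of rank one less than that of $C$, or to the parent if $C$ has rank $1$.

Between $x$ and $x''$ we have $F=y(C)$ almost everywhere, except on plateaus of three kinds: those of the proper descendants of $C$, those of the proper descendants of the other cluster of the same rank in the tent, and those in (b). These have total length at most $3\sigma_kw(C)$, and they are at distance at least $w(C)/2$ from $x$. Since $F\le1$, the average in \eqref{shield} is at most $y(C)+6\sigma_k=y(C)+d_k$ when $x'\le x''$.

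For $x'>x''$, the average over $[x'',x']$ is at most $y(C)$. Indeed, it is $0$ if $C=C_1$. By induction, it is at most $(y(C)-2d_{k-1})+d_k$ in the case of a sibling, and at most $(y(C)-d_{k-1})+d_{k-1}$ in the case of the parent. This proves \eqref{shield}.

The same argument applies to the left. Hence, at the midpoint $b$ of any plateau of $C$,
$$\M F(b)\le y(C)+d_k\le y(C)+h_k/4.$$
Each tent of $C$ also contains a child of rank $m_k$. At the midpoint $t$ of one of its plateaus,
$$\M F(t)\ge F(t)=y(C)+h_k-d_k\ge y(C)+3h_k/4.$$

\smallskip\noindent\emph{The perturbation.}
Let $G_k=2h_k$ on the first plateau of each cluster of generation $k$, and $G_k=0$ elsewhere. There are at most $1/(2n_k\ell_k)$ such clusters. Therefore $[G_k]_p^p\le2^p/n_k\to0$, and also $\|G_k\|_\infty\to0$.

Put $U=\M(F+G_k)$, and let $C$ have generation $k$. By (a), the first plateau of $C$ occupies at least half of the interval filled by $C$ and its descendants. Since $F\ge y(C)$ almost everywhere on that interval, we have $U\ge y(C)+h_k$ in its interior.

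Take any tent of $C$ other than the first. Let $b<t<b'$, where $b,b'$ are the midpoints of the plateaus of its two feet and $t$ is as above. As in \cite{GK}, we observe that an interval containing $t$ either contains one of $b,b'$ or lies in $(b,b')$. On $(b,b')$ we have $F+G_k\le y(C)+h_k\le U(b)$. Consequently
$$U(t)\le\max\{U(b),U(b')\}.$$
Since $\M F(t)$ exceeds both $\M F(b)$ and $\M F(b')$ by at least $h_k/2$, the function $U-\M F$ changes by at least $h_k/2$ across $[b,t]$ or across $[t,b']$.

These intervals do not overlap for different tents. The legs of generation $k$ inside $C_1$ have total length at least $|C_1|/2$, and $n_k\ge2$, so there are at least $|C_1|/(8\ell_k)$ such tents. As $h_k^p=\ell_k$, we conclude that
$$\big[\M(F+G_k)-\M F\big]_p^p\ge2^{-p-3}|C_1|\qquad\text{for every }k\ge1.$$
This proves Theorem \ref{third}. \qed

\begin{thebibliography}{99}

\bibitem{ABM} J. Appell, J. Bana\'s and N. Merentes, \emph{Bounded Variation and Around}, De Gruyter Ser. Nonlinear Anal. Appl. 17, De Gruyter, Berlin, 2014.

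\bibitem{BGK} D. Bugajewski, J. Gulgowski and P. Kasprzak, \emph{On continuity and compactness of some nonlinear operators in the spaces of functions of bounded variation}, Ann. Mat. Pura Appl. 195 (2016), 1513--1530.

\bibitem{CG} V. V. Chistyakov and O. E. Galkin, \emph{On maps of bounded $p$-variation with $p>1$}, Positivity 2 (1998), 19--45.

\bibitem{CO} J. Ciemnoczo\l owski and W. Orlicz, \emph{Composing functions of bounded $\varphi$-variation}, Proc. Amer. Math. Soc. 96 (1986), 431--436.

\bibitem{Dr} P. Dr\'abek, \emph{Continuity of Nemyckij's operator in H\"older spaces}, Comment. Math. Univ. Carolinae 16 (1975), 37--57.

\bibitem{GK} C. Gonz\'alez-Riquelme and D. Kosz, \emph{BV continuity for the uncentered Hardy--Littlewood maximal operator}, arXiv:2009.05729.

\bibitem{Gu} J. Gulgowski, \emph{Uniform continuity of nonautonomous superposition operators in $\Lambda BV$-spaces}, Forum Math. 31 (2019).

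\bibitem{Jo} M. Josephy, \emph{Composing functions of bounded variation}, Proc. Amer. Math. Soc. 83 (1981), 354--356.

\bibitem{Ma} P. Ma\'ckowiak, \emph{On the continuity of superposition operators in the space of functions of bounded variation}, Aequationes Math. 91 (2017), 759--777.

\bibitem{MM} M. Marcus and V. J. Mizel, \emph{Every superposition operator mapping one Sobolev space into another is continuous}, J. Funct. Anal. 33 (1979), 217--229.

\bibitem{Mo} A. P. Morse, \emph{Convergence in variation and related topics}, Trans. Amer. Math. Soc. 41 (1937), 48--83.

\bibitem{PW} F. Prus-Wi\'sniowski, \emph{Separability of the space of continuous functions that are continuous in $\Lambda$-variation}, J. Math. Anal. Appl. 344 (2008), 274--291.

\bibitem{Za} L. Zaj\'i\v{c}ek, \emph{On $\sigma$-porous sets in abstract spaces}, Abstr. Appl. Anal. 2005, no. 5, 509--534.

\end{thebibliography}

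\end{document}
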